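\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Long waves in inviscid boundary layers]{The Benjamin--Ono limit for long waves in inviscid boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Benjamin--Ono equation from the two-dimensional Euler equations near a strictly concave boundary layer, such as the Blasius profile. This justifies the inviscid model obtained formally by Zhuk and Ryzhov and by Smith and Burggraf. For waves of amplitude $\eps$ and length $\eps^{-1}$, the approximation is valid up to times of order $\eps^{-2}\log(1/\eps)$. No derivative of the vorticity is estimated. The proof combines Arnold's invariants, an anisotropic interpolation inequality, and an exact equation for the velocity at the wall. We also obtain the limit in the energy space, and the Korteweg--de Vries limit for concave channel flows.
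\end{abstract}

\maketitle

\section{Introduction}

A boundary layer can guide waves even though the fluid is homogeneous and has no free surface. A long disturbance displaces the layer, the outer stream responds with a pressure, and this pressure drives the slow fluid next to the wall. When viscosity is neglected, the planar motion obeys the Euler equations
\begin{equation}\label{euler}
u_t+u\cdot\nabla u+\nabla\Pi=0,\qquad \operatorname{div}u=0\quad\text{in }\Omega,\qquad u_2=0\quad\text{on }\partial\Omega,
\end{equation}
in the half-plane $\Omega=\R\times(0,\infty)$. The undisturbed layer is a shear flow $(U(y),0)$ with $U(0)=0$. We choose units so that $U'(0)=U(\infty)=1$.

By matched asymptotic expansions, Zhuk and Ryzhov \cite{ZR} and Smith and Burggraf \cite{SB} found that $u\approx(U(y-A(x,t)),0)$, where the displacement $A$ solves the Benjamin--Ono (BO) equation
\begin{equation}\label{BO}
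A_t+D_xA_x-AA_x=0.
\end{equation}
Here $D_x$ is the Fourier multiplier with symbol $|\xi|$. The solitons of \eqref{BO} have been used to explain the spikes observed in boundary-layer transition \cite{KRS}, and the model has been extended to include spanwise modulations (see \cite{PS}). For other wall-bounded shear flows the same formal procedure gives the Korteweg--de Vries (KdV) equation (see \cite{ZP}).

For surface and interfacial waves, such reductions have been proved. We refer to \cite{Cr,SW} for KdV and to \cite{IRTW,Pa} for BO. As far as we know, the derivation of \eqref{BO} from \eqref{euler} has remained formal. One obstacle is that the phase speeds of long waves lie in the range of $U$, that is, in the continuous spectrum of the linearized problem. Another is that the expansion is singular at the wall, where a layer of thickness comparable to the amplitude is fully nonlinear. The viscous model of this layer, the triple-deck system, is well posed for analytic data \cite{IV}, but it can have instabilities with unbounded growth rates \cite{DG}.

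The closest rigorous results concern the hydrostatic limit of convex flows in a channel. They are due to Grenier \cite{Gr}, Brenier \cite{Br}, and Masmoudi and Wong \cite{MW}. For waves of length $\eps^{-1}$ they reach times of order $\eps^{-1}$, on which dispersion is not yet visible. The long-time theorems of \cite{IJ,MZ,GL} concern channels, and describe the decay of perturbations or their escape downstream. Steady solitary waves with piecewise constant vorticity in a channel were constructed in \cite{MSW}.

Our purpose is to justify \eqref{BO} for every profile with the following properties.
\begin{enumerate}[(${\rm A}_1$)]
\item $U\in C^3([0,\infty))$, $U(0)=0$, $U'(0)=U(\infty)=1$, and $U''<0$ on $(0,\infty)$.
\item $|U'|+|U''|+|U'''|\le C(1+y)^{-4}$.
\end{enumerate}
Examples are the normalized Blasius profile and the suction profile $1-e^{-y}$.

\begin{remark}
If $a$ solves \eqref{BO}, so does $A=\eps a(\eps x,\eps^2t)$. The corresponding velocity perturbation has size $\eps^{1/2}$ in $L^2(\Omega)$. A justification must therefore give an error $o(\eps^{1/2})$ for times of order $\eps^{-2}$.
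\end{remark}

We show in particular that the solution of \eqref{euler} with initial vorticity $U'(y-A(x,0))$ satisfies
\[
\|u(t)-(U(y-A(x,t)),0)\|_{H^1(\Omega)}\le C\eps^{\frac12+\frac16}e^{C\eps^2|t|},\qquad t\in\R.
\]
The approximation survives rough perturbations of the initial vorticity that are small compared with the wave.

It is convenient to write
\[
u=(U,0)+v,\qquad v=(-\phi_y,\phi_x),\qquad q=\partial_yu_1-\partial_xu_2=U'+w,\qquad w=-\Delta\phi,
\]
with $\phi=0$ on $\partial\Omega$. The vorticity $q$ is transported by $u$, that is,
\begin{equation}\label{vort}
w_t+\operatorname{div}(Uw\,\mathbf e_1+qv)=0.
\end{equation}
Let $H$ be the completion of $C_c^\infty(\Omega)$ for the norm $\|\nabla\phi\|_2$, and let $H^*$ be its dual. We work in the space
\[
Z=\{\phi\in H:\ \Delta\phi\in L^2\},\qquad \|\phi\|_Z=\|\nabla\phi\|_2+\|\Delta\phi\|_2 .
\]
By odd reflection, $\|\phi\|_Z$ is equivalent to $\|\nabla\phi\|_{H^1}$.

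Several ideas in the proof come from earlier work. The two invariants are those of Arnold \cite{Ar}, in the form used by McIntyre and Shepherd \cite{MS}. Modulating a convex invariant is the relative entropy method \cite{Da}, which Brenier \cite{Br} applied to Arnold-type functionals in the hydrostatic limit. Chiron and Rousset \cite{CR} obtained a KdV limit for Schr\"odinger equations from two conservation laws and compactness. What we add is an exact equation for the wall velocity, which is \eqref{BO} up to a closure error, and an interpolation inequality that bounds this error by the invariants. The flow inside the wall layer never has to be resolved.

Section \ref{s2} contains the interpolation inequality, the bounds given by the invariants, and the wall equation. In Section \ref{s3} we prove the BO limit, with a rate for smooth waves (Theorem \ref{main}) and then in the energy space (Theorem \ref{energy}). Section \ref{s4} treats channel flows (Theorem \ref{kdv}). The Cauchy problem is discussed in the Appendix.

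\medskip
\noindent{\bf Notation.} We put $\jy=1+y$ and $k=-U''$. Integrals and norms $\|\cdot\|_r$ are taken over $\R$ when the integrand depends on $x$ alone, and over $\Omega$ otherwise. The relation $f\lesssim g$ means $f\le Cg$. Constants depend on $U$ and, in the theorems, on the fixed data. They never depend on $\eps$, $\delta$ or $t$.

\section{Invariants and the Wall Equation}\label{s2}

\subsection{An anisotropic interpolation inequality}
We shall use Hardy's inequality $\|\phi/y\|_r\lesssim\|\phi_y\|_r$ for $r=2,4$, and the bound
\begin{equation}\label{HS}
\int(\phi^2+\phi^4)y^{-2}\lesssim\|\nabla\phi\|_2^2+\|\nabla\phi\|_2^4,\qquad\phi\in H,
\end{equation}
which holds for each power separately. For the quartic term, sum the Sobolev inequalities $\int_Q\phi^4y^{-2}\lesssim(\int_Q|\nabla\phi|^2+\phi^2y^{-2})^2$ over the Whitney squares $Q$ of $\Omega$.

Note that $U$ is comparable to $\min(y,1)$. For $\phi\in H$ set $\eta=\phi/U$. Then
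\begin{equation}\label{D}
\cD(\phi)^2:=\int U^2|\nabla\eta|^2=\int|\nabla\phi|^2-\int kU\eta^2 .
\end{equation}
This follows by integration by parts for $\phi\in C_c^\infty(\Omega)$, and in general from Hardy's inequality and density. In particular $\cD(\phi)\le\|\phi\|_Z$. With $\phi\in Z$ we associate three functions of $x$, each linear in $\phi$:
\[
\sigma=\phi_y(\cdot,0),\qquad b=\eta(\cdot,1),\qquad m=2\int_0^\infty U'\phi\,dy .
\]
The velocity along the wall is $-\sigma$, and $\|\sigma\|_2^2\le2\|\phi_y\|_2\|\phi_{yy}\|_2$. The three functions would coincide if $\eta$ were independent of $y$.

\begin{lemma}[Interpolation inequalities]\label{GN}
For every $\phi\in Z$,
\begin{gather}
\|b\|_2\lesssim\|\phi\|_Z,\qquad \|D_x^{1/2}b\|_2+\|(\eta-b)/\jy\|_2\lesssim\cD(\phi),\label{gn1}\\
\int|\eta|^3\jy^{-3}\lesssim\|\phi\|_Z^2\,\cD(\phi),\label{gn2}\\
\|\sigma-b\|_2+\|m-b\|_2\lesssim\|\phi\|_Z^{1/2}\cD(\phi)^{1/2}.\label{gn3}
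\end{gather}
\end{lemma}

\begin{proof}
We have $\|b\|_r\lesssim\|\phi_y\|_r\lesssim\|\phi\|_Z$ for $r=2,4$. Taking the Fourier transform in $x$,
\[
|\xi||\hat b(\xi)|^2\le\int_1^\infty(|\hat\eta_y|^2+\xi^2|\hat\eta|^2)\,dy.
\]
Since $\eta-b$ vanishes at $y=1$, Hardy's inequalities on $(0,1)$ and $(1,\infty)$ give
\[
\int_0^1(\eta-b)^2dy\le4\int_0^1y^2\eta_y^2\,dy,\qquad
\int_1^\infty\frac{(\eta-b)^2}{y^2}dy\le4\int_1^\infty\eta_y^2\,dy .
\]
This proves \eqref{gn1}.

The function $f=(\eta-b)/\jy$ satisfies $\|f\|_4\lesssim\|\phi/y\|_4+\|b\|_4\lesssim\|\phi\|_Z$. So \eqref{gn2} follows from $\|f\|_3^3\le\|f\|_2\|f\|_4^2$ and the one-dimensional Gagliardo--Nirenberg inequality $\|b\|_3^3\lesssim\|b\|_2^2\|D_x^{1/2}b\|_2$.

Next, $m-b=2\int_0^\infty UU'(\eta-b)\,dy$, whence $\|m-b\|_2\lesssim\cD(\phi)$. For $0<h\le1$, the Cauchy--Schwarz inequality gives
\[
\|\eta(\cdot,h)-b\|_2\le\Big(\int_h^1U^{-2}dy\Big)^{1/2}\cD(\phi)\lesssim h^{-1/2}\cD(\phi).
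\]
By Taylor's formula, $\|\phi(\cdot,h)-h\sigma\|_2\le h^{3/2}\|\phi_{yy}\|_2$ and $U(h)=h+O(h^2)$. Hence $\|\eta(\cdot,h)-\sigma\|_2\lesssim h^{1/2}\|\phi\|_Z$. The choice $h=\cD(\phi)/\|\phi\|_Z$ yields \eqref{gn3}.
\end{proof}

\subsection{Pseudomomentum and pseudoenergy}
Extend $U$ by $U(y)=y-y^2/2$ for $y<0$. Then $k$ is bounded and $U'$ is a decreasing bijection from $\R$ to $(0,\infty)$. Its inverse $Y$ is integrable near $0$. Define $g$ by $g(0)=0$, $g'=U$ on $(0,\infty)$ and $g'=1$ on $(-\infty,0)$. For $y\in\R$ and $q\ge0$ put
\[
p(y,q)=\int_{U'(y)}^q(y-Y(s))\,ds,\qquad e(y,q)=\int_{U'(y)}^q\big(g(y)-g(Y(s))\big)\,ds .
\]
Since $0\le g'\le1$ and $k$ is bounded,
\begin{equation}\label{ep}
0\le e\le p,\qquad (q-U'(y))^2\lesssim p(y,q).
\end{equation}
If $q=U'(y-\zeta)$, a change of variable gives
\begin{equation}\label{zeta}
\begin{gathered}
q-U'(y)=\int_0^\zeta k(y-s)\,ds,\qquad p=\int_0^\zeta s\,k(y-s)\,ds,\\
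e=\int_0^\zeta\big(g(y)-g(y-s)\big)k(y-s)\,ds .
\end{gathered}
\end{equation}
The value $q=0$ corresponds to $\zeta=-\infty$.

The pseudomomentum and the pseudoenergy are
\[
\cP=\int p(y,q),\qquad \cE=\int e(y,q)-\frac12\int|\nabla\phi|^2 .
\]
We call $q$ \emph{admissible} if it is bounded, nonnegative, and $\cP<\infty$. For a function $A(x)$ with $|A|\le1$, we measure the distance from $q$ to $\bar q=U'(y-A(x))$ by
\[
\cR_A=\int p(y-A(x),q).
\]
Thus $\cR_0=\cP$. For example, if $q=U'(y-A-\zeta)$ with $|\zeta(x,y)|\le1$, then $\cR_A\lesssim\int\zeta^2\jy^{-4}$.

\begin{lemma}[Coercivity]\label{coer}
Let $q\ge0$, $|A|\le1$ and $\cR_A<\infty$. Then $(q-\bar q)f$ is integrable for every $f\in H$, and
\begin{equation}\label{c1}
\|q-\bar q\|_2+\|q-\bar q\|_{H^*}\lesssim\cR_A^{1/2}(1+\cR_A).
\end{equation}
Moreover, if $\lambda>0$ and $f$ is any measurable function with $|f|\le\lambda$, then
\begin{equation}\label{c2}
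\int|(q-\bar q)f|\le\lambda\cR_A+\frac C\lambda\int f^2\jy^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
For $\tau\in\R$, the integral $\int_0^\zeta k(y-A-s)(\tau-s)\,ds$ is largest at $\zeta=\tau$. Applying this to $\pm\tau$ and using \eqref{zeta}, we get
\[
|\tau(q-\bar q)|\le p(y-A,q)+\frac{\tau^2}2\sup_{|s|\le|\tau|+1}k(y+s).
\]
For $|\tau|\le1$ the last term is $O(\tau^2\jy^{-4})$. Taking $\tau=f/\lambda$ gives \eqref{c2}.

For general $\tau$ the last term is $O((\tau^2+\tau^4)y^{-2})$, as one sees by distinguishing whether $|\tau|+1\le y/2$. Take $\tau=\cR_A^{1/2}f$ with $\|\nabla f\|_2=1$ and use \eqref{HS}. This gives the $H^*$ bound in \eqref{c1}. The $L^2$ bound follows from \eqref{ep}.
\end{proof}

In particular, an admissible $q$ determines $\phi\in Z$, and $\|\phi\|_Z^2\lesssim\cP$ when $\cP\le1$. The second invariant controls $\cD(\phi)$, which is much smaller for long waves.

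\begin{proposition}\label{disp}
If $q$ is admissible and $\cP\le1$, then $\cD(\phi)^2\le4\cE+C\cP^2$.
\end{proposition}

\begin{proof}
Fix a point of $\Omega$ and define $\zeta$ by $g(y)-g(y-\zeta)=U(y)\eta$. Maximizing over $q$ as in the previous proof, we find
\[
w\phi-e(y,q)\le e^*:=\int_0^\zeta k(y-s)\big(U(y)\eta-g(y)+g(y-s)\big)\,ds .
\]
Since $U$ is increasing, concave and at most $1$, we have $|g(y)-g(y-s)|\ge|s|U(y)/2$ for all $s\in\R$. Hence $|\zeta|\le2|\eta|$. We claim that
\begin{equation}\label{estar}
e^*\le\tfrac12kU\eta^2+C|\eta|^3\jy^{-3}+C\phi^4y^{-2}.
\end{equation}

If $|\eta|\le y/4$, then $y-s\ge y/2$ in the integral. There $|g(y)-g(y-s)-U(y)s|\le s^2/2$ and $|k(y-s)-k(y)|\lesssim|s|\jy^{-4}$. Therefore
\[
e^*\le k(y)U(y)\int_0^\zeta(\eta-s)\,ds+C|\eta|^3\jy^{-4},
\]
and the last integral is at most $\eta^2/2$.

If $|\eta|>y/4$, we use $e^*\le\|k\|_\infty|\zeta|\,U|\eta|\lesssim U\eta^2$. For $y\le1$ this is $O(|\eta|^3)$, because $U\le y$. For $y>1$ it is $O(\phi^4y^{-2})$, because $|\phi|\gtrsim y$. This proves \eqref{estar}.

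Now $\int w\phi=\|\nabla\phi\|_2^2$. By \eqref{estar}, \eqref{D}, \eqref{gn2} and \eqref{HS},
\[
\cE\ge\frac12\|\nabla\phi\|_2^2-\int e^*\ge\frac12\cD(\phi)^2-C\cP\,\cD(\phi)-C\cP^2 .
\]
Young's inequality concludes the proof.
\end{proof}

\subsection{Conservation laws and the wall equation}
By Proposition \ref{cauchy}, an admissible datum generates a unique global solution. Its vorticity is transported by a measure-preserving flow, and $\phi$ is locally bounded in $Z$ and locally Lipschitz in $H$ as a function of time. In particular $\sigma\in C(\R;L^2(\R))$.

\begin{lemma}\label{cons}
The solution remains admissible, and $\cP$ and $\cE$ are constant in time.
\end{lemma}

\begin{proof}
At fixed $q$ and for $y>0$, we have $\partial_yp=w$ and $\partial_ye=Uw$. Along a particle path $q$ is constant and $\dot y=\phi_x$. Since $w\phi_x\in L^1(\Omega)$, integration over the paths gives
\[
\frac d{dt}\int p=\int w\phi_x,\qquad\frac d{dt}\int e=\int Uw\phi_x .
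\]
The first integral equals $\int\nabla\phi\cdot\nabla\phi_x=0$. Testing \eqref{vort} with $\phi$ and using $v\cdot\nabla\phi=0$ shows that the second equals $\frac d{dt}\frac12\|\nabla\phi\|_2^2$.
\end{proof}

\begin{lemma}[Wall equation]\label{wall}
In $L^\infty_{\rm loc}(\R;H^{-3}(\R))$ we have
\begin{equation}\label{walleq}
\sigma_t+D_xm_x-\tfrac12(\sigma^2)_x=r,
\end{equation}
where, for $\chi\in H^3(\R)$,
\begin{equation}\label{rem}
|\langle r,\chi\rangle|\lesssim\|\phi\|_Z\|\chi_{xxx}\|_2+\|\phi\|_Z^2\|\xi^2\hat\chi\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $\hat\chi\in C_c^\infty(\R\setminus\{0\})$. Let $\theta=e^{-yD_x}\chi$ be the harmonic extension of $\chi$. Green's formula gives
\begin{equation}\label{green}
\int w\theta=\int\sigma\chi .
\end{equation}
Since the flow preserves $\Omega$, we may test \eqref{vort} with $\theta$, although $\theta$ does not vanish at the wall:
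\[
\frac d{dt}\int\sigma\chi=\int Uw\theta_x+\int U'v\cdot\nabla\theta+\int w\,v\cdot\nabla\theta .
\]
Both $\phi$ and $U\theta_x$ vanish at the wall. So the first term equals $\int\phi(k\theta_x-2U'\theta_{xy})$, and the second equals $-\int k\phi\theta_x$.

In the third term, $v\cdot\nabla\theta=\nabla\phi\cdot V$ with the divergence-free field $V=(\theta_y,-\theta_x)$. As $\nabla\phi$ is normal to the wall,
\[
-\int\Delta\phi\,\nabla\phi\cdot V=\sum_{i,j}\int\partial_iV_j\,\partial_i\phi\,\partial_j\phi-\frac12\int_{\partial\Omega}|\nabla\phi|^2V\cdot n,
\]
where $n$ is the outer normal. Altogether,
\begin{equation}\label{exact}
\frac d{dt}\int w\theta=-2\int U'\phi\,\theta_{xy}-\frac12\int_{\partial\Omega}|\nabla\phi|^2V\cdot n
+\sum_{i,j}\int\partial_iV_j\,\partial_i\phi\,\partial_j\phi .
\end{equation}

The boundary term is $-\frac12\int\sigma^2\chi_x$. The last term is $O(\|\phi\|_Z^2\|\xi^2\hat\chi\|_1)$. Finally,
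\[
\|\theta_{xy}(\cdot,y)+D_x\chi_x\|_2\le y\|\chi_{xxx}\|_2,\qquad\|\phi(\cdot,y)\|_2\le y^{1/2}\|\phi_y\|_2 .
\]
By $({\rm A}_2)$, the first term in \eqref{exact} is thus $\int mD_x\chi_x+O(\|\phi\|_Z\|\chi_{xxx}\|_2)$.
\end{proof}

\section{The Benjamin--Ono Limit}\label{s3}

We use two known facts about \eqref{BO}, both for real-valued solutions.
\begin{itemize}
\item For $a_0\in H^3(\R)$ there is a global solution $a\in C(\R;H^3)$. It conserves the $L^2$ norm, and $\sup_t\|a(t)\|_{H^3}<\infty$ (see \cite{ABFS}).
\item For $a_0\in H^{1/2}(\R)$ there is a global solution in $C(\R;H^{1/2})$. For each $T_0>0$ it is the only solution in $L^\infty((-T_0,T_0);H^{1/2})$ with this datum (see \cite[Theorem 1.1]{MP}).
\end{itemize}

\subsection{The displaced profile}
Let $A\in H^{1/2}(\R)$ with $|A|\le1$, and set
\[
\theta=e^{-yD_x}A,\quad\bar\phi=U\theta,\quad\bar w=U'(y-A)-U'(y),\quad\kappa^2=\|A\|_3^3+\|D_x^{1/2}A\|_2^2 .
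\]
Then $\bar\phi\in Z$, and its wall derivative is $\bar\phi_y(\cdot,0)=A$.

\begin{lemma}\label{ansatz}
Let $q\ge0$ be bounded. Then
\begin{equation}\label{a0}
\cP\le2\cR_A+C\|A\|_2^2,\qquad\cR_A\le2\cP+C\|A\|_2^2 .
\end{equation}
If $\cR_A\le1$, then also
\begin{gather}
\|\phi-\bar\phi\|_Z^2\lesssim\cR_A+\kappa^2,\qquad\cD(\bar\phi)\le\kappa,\label{a1}\\
\cR_A=\cP-\int Aw+\tfrac12\|A\|_2^2+O(\kappa^2),\label{a2}\\
\cE\le3\cR_A+C\kappa^2 .\label{a3}
\end{gather}
\end{lemma}

\begin{proof}
The harmonic extension satisfies $\|\theta(\cdot,y)\|_r\le\|A\|_r$ and
\begin{equation}\label{harm}
\|\nabla\theta\|_2\le\kappa,\qquad\|\theta(\cdot,y)-A\|_2^2\le y\kappa^2 .
\end{equation}
In particular $\cD(\bar\phi)\le\kappa$. Put $\rho=|A|+\one_{\{y<|A|\}}$. For $y>0$ and $|s|\le|A|$,
\[
|k(y-s)-k(y)|\lesssim\rho\jy^{-4},\qquad|g'(y-s)-U(y)|\lesssim\rho .
\]
Hence \eqref{zeta} gives
\begin{equation}\label{taylor}
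\begin{gathered}
|\bar w-kA|\lesssim|A|\rho\jy^{-4},\\
|p(y,\bar q)-\tfrac12kA^2|+|e(y,\bar q)-\tfrac12kUA^2|\lesssim A^2\rho\jy^{-4}.
\end{gathered}
\end{equation}
Note that $\int A^2\rho\jy^{-4}\lesssim\kappa^2$.

Since $-\Delta\bar\phi=k\theta-2U'\theta_y$, estimates \eqref{harm} and \eqref{taylor} give $\|\jy(\bar w+\Delta\bar\phi)\|_2\lesssim\kappa$. By Hardy's inequality, this bounds $\bar w+\Delta\bar\phi$ in $L^2\cap H^*$. Now
\[
-\Delta(\phi-\bar\phi)=(q-\bar q)+(\bar w+\Delta\bar\phi),
\]
so \eqref{a1} follows from \eqref{c1}.

Splitting the integrals that define $p$ and $e$ at $\bar q$, we get
\begin{align*}
p(y,q)&=p(y-A,q)+A(q-\bar q)+p(y,\bar q),\\
e(y,q)&=e(y-A,q)+\big(g(y)-g(y-A)\big)(q-\bar q)+e(y,\bar q).
\end{align*}
The first identity gives \eqref{a0}, if we apply \eqref{c2} with $f=A$ and $\lambda=1$ to $q-\bar q$ and to $w$. Together with \eqref{taylor} and $\int_0^\infty k\,dy=1$, it also gives \eqref{a2}.

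For \eqref{a3}, use the second identity, \eqref{ep}, and $-\frac12\|\nabla\phi\|_2^2\le-\int w\bar\phi+\frac12\|\nabla\bar\phi\|_2^2$. With $f=g(y)-g(y-A)-U\theta$, we obtain
\[
\cE\le\cR_A+\int f(q-\bar q)+\Big[\int e(y,\bar q)-\int\bar w\,U\theta+\frac12\|\nabla\bar\phi\|_2^2\Big].
\]
Here $|f|\le2$ and $|f|\lesssim|A|\rho+|\theta-A|$. By \eqref{c2} and \eqref{harm}, the middle term is at most $2\cR_A+C\kappa^2$. Since $U\rho\le2|A|$, we have $\int|\bar w-kA|\,U|\theta|\lesssim\|A\|_3^3$. By \eqref{taylor} and \eqref{D}, the bracket therefore equals
\[
\frac12\int kU(\theta-A)^2+\frac12\cD(\bar\phi)^2+O(\kappa^2)=O(\kappa^2).\qedhere
\]
\end{proof}

\subsection{Smooth waves}
We can now prove the main result.

\begin{theorem}[Benjamin--Ono approximation]\label{main}
Assume $({\rm A}_1)$--$({\rm A}_2)$. Let $a$ solve \eqref{BO} with datum $a_0\in H^3(\R)$, and put $A(x,t)=\eps a(\eps x,\eps^2t)$. There are $C,\eps_0>0$, depending only on $U$ and $a_0$, with the following property. Let $0<\eps\le\eps_0$ and $\eps\le\delta\le1$, and let $q_0\ge0$ be bounded with
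\[
\int p(y-A(x,0),q_0)\le\delta\eps .
\]
Then $q_0$ is admissible, and the solution of \eqref{euler} with initial vorticity $q_0$ satisfies, for all $t\in\R$,
\begin{equation}\label{mainest}
\|u(t)-(U(y-A(x,t)),0)\|_{H^1(\Omega)}\le C\eps^{1/2}\delta^{1/6}e^{C\eps^2|t|}.
\end{equation}
The same bound holds for $\|u_1(\cdot,0,t)+A(\cdot,t)\|_{L^2(\R)}$.
\end{theorem}

\begin{proof}
Uniformly in time,
\begin{equation}\label{scal}
\|\partial_x^jA\|_2\lesssim\eps^{j+1/2}\quad(0\le j\le3),\qquad\||\xi|^j\hat A\|_1\lesssim\eps^{j+1}\quad(0\le j\le2).
\end{equation}
In particular $\kappa\lesssim\eps$, and $|A|\le1$ for small $\eps$. Write $\cR(t)$ for $\cR_{A(t)}$ evaluated at $q(t)$.

\smallskip
\noindent{\bf Step 1. Bounds for all time.} By \eqref{a0} and Lemma \ref{cons}, we have $\cP\lesssim\eps$ and $\cR(t)\lesssim\eps$. Both are at most $1$ if $\eps_0$ is small. Applying \eqref{a3} at $t=0$ gives $\cE\le C\delta\eps$. Lemma \ref{coer}, Proposition \ref{disp} and \eqref{a1} then yield, for all $t$,
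\begin{equation}\label{apriori}
\|\phi\|_Z^2\lesssim\eps,\qquad\cD(\phi-\bar\phi)^2\lesssim\delta\eps,\qquad\|\phi-\bar\phi\|_Z^2\lesssim\cR+\eps^2 .
\end{equation}

\smallskip
\noindent{\bf Step 2. The modulated functional.} Define
\[
\cM(t)=\cP+\frac12\|A\|_2^2-\int\sigma A .
\]
Identity \eqref{green} extends to all $\chi\in H^1(\R)$. Indeed, \eqref{c2} with $\lambda=\|\chi\|_{H^1}$ shows that its left side is continuous on $H^1$. By \eqref{scal}, we have $|\theta-A|\lesssim\eps$ and
\begin{equation}\label{thA}
\|\theta(\cdot,y)-A\|_2\le y\|A_x\|_2\lesssim y\eps^{3/2}.
\end{equation}
So \eqref{c2} with $\lambda=C\eps$ gives $\int|w(\theta-A)|\lesssim\eps^2$. In view of \eqref{a2}, this means that
\[
\cM=\cR+O(\eps^2).
\]
Choose $C_1$ so that $F=\cM/\eps+C_1\eps$ satisfies $\eps F\ge\cR+\eps^2$. Then $F(0)\lesssim\delta$.

\smallskip
\noindent{\bf Step 3. The differential inequality.} The first two terms of $\cM$ are constant. The last one is locally Lipschitz in time, by Lemma \ref{wall} and because $A\in C(\R;H^3)\cap C^1(\R;L^2)$. From \eqref{BO}, \eqref{walleq} and $\int A^2A_x=0$ we obtain
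\begin{equation}\label{dM}
\cM'=\frac12\int(\sigma-A)^2A_x+\int(\sigma-m)D_xA_x-\langle r,A\rangle .
\end{equation}

The last term is $O(\eps^4)$ by \eqref{rem}, \eqref{scal} and \eqref{apriori}. Since $\sigma-A$ is the wall derivative of $\phi-\bar\phi$, the first term is $O(\eps^3F)$.

For the middle term, split $\phi=\bar\phi+(\phi-\bar\phi)$. The contribution of $\bar\phi$ to $\sigma-m$ is $2\int_0^\infty UU'(A-\theta)\,dy$, which is $O(\eps^{3/2})$ in $L^2$ by \eqref{thA}. To $\phi-\bar\phi$ we apply \eqref{gn3} and \eqref{apriori}. Thus
\[
\|\sigma-m\|_2\lesssim\eps^{3/2}+(\eps F)^{1/4}(\eps\delta)^{1/4}.
\]
Since $\|D_xA_x\|_2\lesssim\eps^{5/2}$ and $F\ge\eps$, identity \eqref{dM} and Young's inequality give
\[
|F'|\lesssim\eps^2\big(F+F^{1/4}\delta^{1/4}\big)\lesssim\eps^2\big(F+\delta^{1/3}\big).
\]
By Gronwall's lemma, $F(t)\lesssim\delta^{1/3}e^{C\eps^2|t|}$.

\smallskip
\noindent{\bf Step 4. Conclusion.} By \eqref{apriori}, both $\|\phi-\bar\phi\|_Z$ and $\|\sigma-A\|_2$ are bounded by the right side of \eqref{mainest}. The velocity associated with $\bar\phi$ differs from $(U(y-A),0)$ by
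\[
\big(U-U'A-U(y-A),\,0\big)+\big(U'(A-\theta),\,0\big)+U(-\theta_y,\theta_x).
\]
Each of these fields is $O(\eps)$ in $H^1(\Omega)$, by \eqref{taylor}, \eqref{harm} and \eqref{scal}. Since $\eps\le\eps^{1/2}\delta^{1/6}$, the proof is complete.
\end{proof}

\begin{remark}
For $q_0=U'(y-A(x,0))$ we may take $\delta=\eps$. The error is then $o(\eps^{1/2})$ for $|t|\le c\,\eps^{-2}\log(1/\eps)$, with a small $c>0$. No smallness of $a_0$ is required. In particular, the theorem applies to the upstream-moving soliton $a=4/(1+(x+t)^2)$ and to every multi-soliton collision. We do not claim that the exponent $1/6$ is optimal.
\end{remark}

\subsection{The limit in the energy space}
The next theorem does not prescribe the form of the data. The sizes of the two invariants already force the BO dynamics.

\begin{theorem}[Finite-energy waves]\label{energy}
Assume $({\rm A}_1)$--$({\rm A}_2)$. Let $u^\eps$ be admissible solutions of \eqref{euler} with $\cP\le M\eps$ and $\cE\le M\eps^2$, where $M$ is fixed. Set
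\[
a^\eps(X,T)=-\eps^{-1}u_1^\eps(X/\eps,0,T/\eps^2),
\]
and suppose that $a^\eps(\cdot,0)\rightharpoonup a_0$ in $L^2(\R)$ as $\eps\to0$. Then $a_0\in H^{1/2}(\R)$, and for every $T_0>0$ the functions $a^\eps$ converge in $C([-T_0,T_0];L^2_{\rm loc}(\R))$ to the solution of \eqref{BO} with datum $a_0$. Moreover, for small $\eps$,
\begin{equation}\label{slave}
\sup_{t\in\R}\big\|u^\eps(t)-\big(U-\eps U'a^\eps(\eps x,\eps^2t),\,0\big)\big\|_{L^2(\Omega)}\lesssim\eps^{3/4}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas \ref{coer} and \ref{cons} and Proposition \ref{disp}, we have $\|\phi\|_Z\lesssim\eps^{1/2}$ and $\cD(\phi)\lesssim\eps$ for all time. Since $v=(-U'\eta-U\eta_y,U\eta_x)$, estimate \eqref{slave} follows from \eqref{gn1} and \eqref{gn3}.

Rescale $b$ and $m$ in the same way as $\sigma$, and call the results $b^\eps$ and $m^\eps$. Lemmas \ref{GN} and \ref{wall} give, uniformly in $T$,
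\begin{gather*}
\|b^\eps\|_{H^{1/2}}\lesssim1,\qquad\|a^\eps-b^\eps\|_2+\|m^\eps-b^\eps\|_2\lesssim\eps^{1/4},\\
\big\|a^\eps_T+D_Xm^\eps_X-\tfrac12\big((a^\eps)^2\big)_X\big\|_{H^{-3}}\lesssim\eps .
\end{gather*}
Thus $a^\eps$ is bounded in $L^2$ and uniformly Lipschitz in time with values in $H^{-3}$. By the Arzel\`a--Ascoli theorem, every sequence $\eps\to0$ has a subsequence along which $a^\eps(T)\rightharpoonup a(T)$ in $L^2$, locally uniformly in $T$.

The functions $b^\eps$ and $m^\eps$ have the same limit, so $a(T)$ is bounded in $H^{1/2}$. The embedding of $H^{1/2}(\R)$ in $L^2_{\rm loc}(\R)$ is compact, so the convergence holds in $C([-T_0,T_0];L^2_{\rm loc})$. We may therefore pass to the limit in each term, and $a$ solves \eqref{BO} with datum $a_0$. By the uniqueness theorem of \cite{MP}, the whole family converges.
\end{proof}

\begin{remark}
Every $a_0\in H^{1/2}(\R)$ occurs in this way. Let $A$ be $\eps a_0(\eps x)$ truncated at $\pm1$, and take $q_0=U'(y-A)$. Then $\cR_A=0$ and $\kappa\lesssim\eps$. Lemma \ref{ansatz} gives the bounds on $\cP$ and $\cE$, as well as $\|\sigma-A\|_2\lesssim\eps$.
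\end{remark}

\section{Channel Flows and the KdV Limit}\label{s4}

In this section $\Omega=\R\times(0,1)$ and $Z=H^2\cap H^1_0$. We assume that
\begin{equation}\label{chan}
U\in C^3([0,1]),\qquad U(0)=U(1)=0,\qquad U''<0\ \text{ on }[0,1].
\end{equation}
Put $\lambda_0=U'(0)$, $\lambda_1=-U'(1)$, $\Lambda=\lambda_0+\lambda_1$ and $\beta=\int_0^1U^2dy$. The limit equation is
\begin{equation}\label{KdV}
\Lambda A_t-\beta A_{xxx}-(\lambda_0^2-\lambda_1^2)AA_x=0 .
\end{equation}
It is linear when $\lambda_0=\lambda_1$, as for plane Poiseuille flow. For a datum in $H^4(\R)$ it has a solution in $C(\R;H^4)$, which conserves the $L^2$ norm and is bounded in $H^4$ (see \cite{BS}).

\begin{theorem}[KdV approximation]\label{kdv}
Assume \eqref{chan}. Let $a$ solve \eqref{KdV} with datum $a_0\in H^4(\R)$, and put $A(x,t)=\eps^2a(\eps x,\eps^3t)$. There are $C,\eps_0>0$ such that the following holds. If $0<\eps\le\eps_0$, $\eps^2\le\delta\le1$, and $w_0\in L^\infty(\Omega)$ satisfies
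\[
\|w_0+U''A(\cdot,0)\|_{L^2(\Omega)}^2\le\delta\eps^3,
\]
then the solution of \eqref{euler} with initial vorticity $U'+w_0$ satisfies
\[
\|u(t)-(U-U'A(x,t),0)\|_{H^1(\Omega)}\le C\eps^{3/2}\delta^{1/6}e^{C\eps^3|t|},\qquad t\in\R .
\]
\end{theorem}

\begin{proof}
Extend $U$ to a $C^2$ function whose second derivative is constant on each side of $[0,1]$. Let $g'=U$ on $[0,1]$ and $g'=\max_{[0,1]}U$ elsewhere. Define $p,e,\cP,\cE,\cR_A$ as before, now for all real $q$. Since $k$ is bounded above and below, $\cR_A$ is comparable to $\|q-\bar q\|_2^2$ and $\cP$ to $\|\phi\|_Z^2$. Also $0\le e\lesssim p$. Identity \eqref{D} and Lemma \ref{cons} hold with the same proofs.

\smallskip
\noindent{\bf Step 1. Interpolation.} Let $b$ be the mean of $\eta=\phi/U$ over $1/4<y<3/4$, and set
\[
\sigma_0=\phi_y(\cdot,0),\qquad\sigma_1=-\phi_y(\cdot,1),\qquad m=\int_0^1(1-2y)U'\phi\,dy .
\]
Then $\|b_x\|_2\lesssim\cD(\phi)$. Poincar\'e's inequality, with Hardy's inequality at each wall, gives $\|\eta-b\|_2\lesssim\cD(\phi)$. We now argue as in Lemma \ref{GN} at each wall, using $\|b\|_3^3\lesssim\|b\|_2^{5/2}\|b_x\|_2^{1/2}$ and $\int_0^1(1-2y)UU'dy=\beta$. This yields
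\begin{equation}\label{gnc}
\begin{gathered}
\|\eta\|_3^3\lesssim\|\phi\|_Z^{5/2}\cD(\phi)^{1/2},\\
\|\sigma_j-\lambda_jb\|_2+\|m-\beta b\|_2\lesssim\|\phi\|_Z^{1/2}\cD(\phi)^{1/2},\qquad j=0,1.
\end{gathered}
\end{equation}

By concavity we still have $|g(y)-g(y-s)|\ge|s|U(y)/2$. In the proof of \eqref{estar}, distinguish whether $4|\eta|\le\min(y,1-y)$. This gives $e^*\le\frac12kU\eta^2+C|\eta|^3$, and hence
\begin{equation}\label{dispc}
\cD(\phi)^2\le4\cE+C\cP^{5/3}.
\end{equation}

\smallskip
\noindent{\bf Step 2. The displaced profile.} Take $\bar\phi=UA$. Here $\|\partial_x^jA\|_2\lesssim\eps^{j+3/2}$ for $j\le4$. Consequently
\[
\|A\|_3^3+\cD(\bar\phi)^2\lesssim\eps^5,\qquad\|\bar w-kA\|_2+\|\bar w+\Delta\bar\phi\|_2\lesssim\eps^{7/2}.
\]
Repeat the proof of Lemma \ref{ansatz} with $A$ in place of $\theta$ and the Cauchy--Schwarz inequality in place of \eqref{c2}. Since $\int_0^1k\,dy=\Lambda$, we get
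\begin{gather*}
\|\phi-\bar\phi\|_Z^2\lesssim\cR+\eps^5,\qquad\cE\le C(\cR+\eps^5),\\
\cR=\cP-\int Aw+\frac\Lambda2\|A\|_2^2+O(\eps^5).
\end{gather*}
The hypothesis gives $\cR(0)\lesssim\delta\eps^3$ and $\cP\lesssim\eps^3$. By \eqref{dispc}, it follows that $\cD(\phi-\bar\phi)^2\lesssim\delta\eps^3$ for all time.

\smallskip
\noindent{\bf Step 3. The wall equation.} Let $\theta$ be the harmonic function equal to $A$ on both walls:
\[
\hat\theta=\frac{\cosh(\xi(y-\frac12))}{\cosh(\xi/2)}\,\hat A .
\]
Expanding the multiplier, we find
\[
\|\theta-A\|_2\lesssim\eps^{7/2},\qquad\|\theta_{xy}+(y-\tfrac12)A_{xxx}\|_2\lesssim\eps^{11/2},\qquad\|\nabla^2\theta\|_\infty\lesssim\eps^4 .
\]
Green's formula gives $\int w\theta=\int(\sigma_0+\sigma_1)A$. Therefore
\[
\cM:=\cP+\frac\Lambda2\|A\|_2^2-\int(\sigma_0+\sigma_1)A=\cR+O(\eps^5).
\]
Identity \eqref{exact} remains valid for time-independent harmonic test functions, because $U$ vanishes on both walls. It gives
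\[
\cM'=-\int(\sigma_0+\sigma_1)A_t+\int mA_{xxx}+\frac12\int(\sigma_0^2-\sigma_1^2)A_x+O(\eps^7).
\]

\smallskip
\noindent{\bf Step 4. Conclusion.} Write $\sigma_j=\lambda_jA+\tilde\sigma_j$ and $m=\beta A+\tilde m$, where a tilde refers to $\tilde\phi=\phi-\bar\phi$. In $\cM'$, the terms without tildes integrate to zero. The quadratic terms are $O(\eps^3\|\tilde\phi\|_Z^2)$. The linear terms are
\[
\int\Big(-(\tilde\sigma_0+\tilde\sigma_1)A_t+\tilde mA_{xxx}+(\lambda_0\tilde\sigma_0-\lambda_1\tilde\sigma_1)AA_x\Big).
\]
By \eqref{KdV}, this integral vanishes if $\tilde\sigma_j$ and $\tilde m$ are replaced by $\lambda_j\tilde b$ and $\beta\tilde b$. The functions $A_t$, $A_{xxx}$ and $AA_x$ are $O(\eps^{9/2})$ in $L^2$. By \eqref{gnc}, the integral is thus $O(\eps^{9/2}\|\tilde\phi\|_Z^{1/2}\cD(\tilde\phi)^{1/2})$.

Choose $C_1$ so that $F=\eps^{-3}\cM+C_1\eps^2$ satisfies $\eps^3F\ge\cR+\eps^5$. Then $F(0)\lesssim\delta$ and
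\[
|F'|\lesssim\eps^3\big(F+F^{1/4}\delta^{1/4}+\eps\big)\lesssim\eps^3\big(F+\delta^{1/3}\big).
\]
Gronwall's lemma gives $\|\tilde\phi\|_Z^2\lesssim\eps^3\delta^{1/3}e^{C\eps^3|t|}$. The velocity associated with $\bar\phi$ is $(U-U'A,UA_x)$, and $\|UA_x\|_{H^1}\lesssim\eps^{5/2}$. The theorem follows.
\end{proof}

\section{Appendix}

The background flow has infinite energy, so we indicate how Yudovich's theorem \cite{Yu} applies. Here $\Omega$ is the half-plane or the channel.

\begin{proposition}[Cauchy problem]\label{cauchy}
Let $\phi_0\in Z$, and suppose that $q_0=U'-\Delta\phi_0$ is bounded. Then \eqref{euler} has a unique solution with this datum such that $\phi\in L^\infty_{\rm loc}(\R;Z)$ and $q$ is bounded. The vorticity is transported by the measure-preserving flow of $u$, and $\phi$ is locally Lipschitz in time with values in $H$.
\end{proposition}

\begin{proof}
By odd reflection and local elliptic estimates, $v$ is bounded and log-Lipschitz, with constants controlled by $\|v\|_2+\|w\|_\infty$. It suffices to consider $t\ge0$.

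Fix $h>0$. On each interval $[nh,(n+1)h]$, transport $q$ by the frozen field $(U,0)+\tilde v$, where $\tilde v=v(nh)$. This preserves $\|q\|_\infty$. Along particle paths $\dot w=k\tilde v_2$, while in divergence form $w_t=-\operatorname{div}(Uw\,\mathbf e_1+q\tilde v)$. The first relation controls $\|w\|_2$, and the second controls $\|w\|_{H^*}=\|v\|_2$. Thus
\[
\|\phi(t)\|_Z\le\|\phi_0\|_Z+C(1+\|q_0\|_\infty)\int_0^t\sup_{s'\le s}\|\phi(s')\|_Z\,ds .
\]
On bounded time intervals, $\phi$ is therefore bounded in $Z$ and Lipschitz in $H$, uniformly in $h$. Along a sequence $h\to0$ the velocities converge locally uniformly. So do their flows, by the uniform log-Lipschitz bound. The limit has the stated properties.

For uniqueness, let $d(t)$ be the squared $L^2$ distance between two solutions. Since $U'$ is bounded and $\|\nabla v\|_r\le Cr(\|w\|_2+\|w\|_\infty)$ for $2\le r<\infty$, the energy estimate gives $d'\le Cr\,d^{1-1/r}$ on bounded intervals. Hence $d(t)\le(Ct)^r$. Letting $r\to\infty$ gives $d=0$ for small $t$, and we iterate.
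\end{proof}

\end{document}
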